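\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hh}{HH}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}

\theoremstyle{definition}
\newtheorem{ddd}{Definition}[section]
\newtheorem{ppp}[ddd]{Proposition}
\newtheorem{lem}[ddd]{Lemma}
\newtheorem{theorem}[ddd]{Theorem}
\newtheorem*{rrr}{Remark}
\newtheorem*{nnn}{Notation}
\newtheorem*{ex}{Example}

\title{A short proof of uniqueness for derived $A_\infty$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Hochschild cohomology criterion of Roitzheim and Whitehouse for uniqueness of derived $A_\infty$-structures. The required equivalence is found by solving one quadratic equation in an associative algebra, over any commutative ring. We also prove the criterion when Hochschild cochains are allowed to raise the horizontal degree.
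\end{abstract}

\maketitle

\section*{Introduction}

Over a field, the quasi-isomorphism type of a differential graded algebra (dga) is recorded by a minimal $A_\infty$-structure on its homology~\cite{Kad80}. Kadeishvili showed that this structure can be trivialized if the Hochschild cohomology groups $\hh^{r,2-r}$ of the homology vanish for $r\ge3$~\cite{Kad88}. Over a commutative ring the homology has to be resolved, and the minimal model becomes one of Sagave's derived $A_\infty$-algebras~\cite{Sag10}. Roitzheim and Whitehouse extended Kadeishvili's criterion to this setting~\cite[Theorem 3.7]{RW11}. Our aim is a simpler proof of their theorem.

Their proof, like the later one in~\cite[Theorem 5.7]{LRW13}, follows Kadeishvili's method. The structure is viewed as a Maurer--Cartan element in a Lie algebra of cochains. A perturbation lemma transports it along a map close to the identity, so as to remove its lowest higher operation. The equivalence is the infinite composite of these maps. For operadic criteria of the same kind, see~\cite{Emp24,JM25}.

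\medskip
The main statement is Theorem~\ref{th:main}. To prove it we keep both structures fixed and solve for the map between them. The target is strictly associative, so this means solving a single equation $\delta\tau+\tau*\tau=0$ in a dga. By the Bianchi identity, the leading term of the error of an approximate solution is a Hochschild cocycle, and subtracting a primitive removes it. This is Lemma~\ref{lem:solve}, and it is the whole argument. It uses no Lie bracket, no transport of structure and no composition of morphisms. The assumption on $2$-torsion made in~\cite{RW11} is not needed.

The hypothesis of the theorem can be read in two ways. The perturbation argument in~\cite{RW11} uses cochains as components of morphisms, so these cochains cannot raise the horizontal degree. The invariance result~\cite[Proposition 4.3]{RW11}, on the other hand, uses entire $\Hom$ complexes. Theorem~\ref{th:main} treats the first reading and Theorem~\ref{th:all} the second. The second needs an extra step, because an example shows that a morphism with identity linear part need not exist there.

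\medskip
The tools are classical. Twisting cochains go back to Brown~\cite{Bro59}. Building a morphism into a dga term by term is the method of~\cite{Kad80}, and Petersen~\cite{Pet19} explains how the cocycle conditions in that method come from formal identities. The closest precedent is the proof by Seidel and Thomas of the classical criterion~\cite[Theorem 4.7]{ST01}, which inductively constructs a morphism from a graded algebra to a dga. Our morphism goes towards the trivial structure, and our induction is on the vertical degree. Turning a bimodule into a zig-zag, as we do for the second reading, is also a familiar device; compare~\cite[Appendix A]{SS03}.

\medskip
Section~\ref{sec:review} fixes definitions and notation, and Section~\ref{sec:unique} contains the proof. Section~\ref{sec:negative} is needed only for the second reading. The Appendix matches our signs with those of~\cite{Sag10,RW11}.

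\section{A review of derived $A_\infty$-algebras}\label{sec:review}

\subsection{Basic definitions}

Let $k$ be a commutative ring and let $A=\bigoplus_{h\ge0,\,v\in\mathbb Z}A_h^v$ be a bigraded $k$-module. We write $C^{n,c}_p$ for the module of maps $A^{\otimes n}\to A$ which lower the horizontal degree $h$ by $p$ and raise the vertical degree $v$ by $c$. Moving such a map past an element of $A_h^v$ introduces the sign $(-1)^{ph+cv}$. When $A$ has a unit, a map is \emph{normalized} if it vanishes whenever one of its arguments is $1$.

\begin{ddd}[\cite{Sag10}]
A \emph{$dA_\infty$-structure} on $A$ is a family $m_{ij}\in C^{j,2-i-j}_i$, for $i\ge0$ and $j\ge1$, such that
\begin{equation}\label{eq:structure}
\sum(-1)^{rq+t+pj}\,m_{ij}(\id^{\otimes r}\otimes m_{pq}\otimes\id^{\otimes t})=0 .
\end{equation}
There is one equation for each value of $u=i+p$ and of the arity $n=r+q+t$. We also require a unit $1\in A_0^0$ for $m_{02}$ such that $m_{01}(1)=0$ and $m_{ij}$ is normalized for $i+j\ge3$. A \emph{bidga} is a $dA_\infty$-algebra with $m_{ij}=0$ for $i+j\ge3$.
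\end{ddd}

\begin{nnn}
From now on $A$ is a bidga with zero vertical differential $m_{01}$, horizontal differential $\partial$ and product $\mu$. This is the \emph{trivial} structure, written $\partial+\mu$. We let $m$ be any $dA_\infty$-structure on $A$ with $m_{01}=0$, $m_{11}=\partial$ and $m_{02}=\mu$.
\end{nnn}

We need two cases of Sagave's notion of morphism. A \emph{strict} morphism is a unital map of bigraded modules $f_{01}$ commuting with all operations. A morphism $f\colon(A,m)\to(A,\partial+\mu)$ is a family $f_{ij}\in C^{j,1-i-j}_i$, for $i\ge0$ and $j\ge1$, with $f_{01}(1)=1$ and all other $f_{ij}$ normalized, such that
\begin{multline}\label{eq:morphism}
\sum(-1)^{u+rq+t+pj}\,f_{ij}(\id^{\otimes r}\otimes m_{pq}\otimes\id^{\otimes t})\\
=\partial f_{u-1,n}+\sum(-1)^{p_1+q_1+q_1(p_2+q_2)}\,\mu(f_{p_1q_1}\otimes f_{p_2q_2})
\end{multline}
for all $u$ and $n$. The first sum is indexed as in~\eqref{eq:structure}, and the second has $p_1+p_2=u$ and $q_1+q_2=n$.

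A morphism is an \emph{$E_2$-equivalence} if $f_{01}$ becomes an isomorphism on taking homology first for $m_{01}$ and then for $m_{11}$. Two $dA_\infty$-algebras are \emph{$E_2$-equivalent} if a zig-zag of such morphisms joins them.

\subsection{Hochschild cohomology}\label{sec:HH}

For $g\in C^{n,c}_p$ put
\begin{align*}
D_\partial g&=\partial g-(-1)^p\sum_{r+t=n-1}g(\id^{\otimes r}\otimes\partial\otimes\id^{\otimes t}),\\
(-1)^cD_\mu g&=\mu(\id\otimes g)-\sum_{r+t=n-1}(-1)^{r}g(\id^{\otimes r}\otimes\mu\otimes\id^{\otimes t})-(-1)^{n}\mu(g\otimes\id).
\end{align*}

\begin{ddd}[\cite{RW11}]
The Hochschild cohomology of the bidga $A$ is
\[
\hh^{r,c}(A,A)=H^r\Big(\prod_{n+p=*}C^{n,c}_p,\ D_\partial+(-1)^pD_\mu\Big).
\]
Here $n\ge0$. We write $\hh_+$ if the product is taken over $p\ge0$, and $\hh_{\mathbb Z}$ if it is taken over all integers $p$.
\end{ddd}

In both cases the normalized cochains form a subcomplex with the same cohomology. This is the Eilenberg--Mac Lane normalization theorem~\cite[VIII.6.1]{Mac63}, in its dual form, for the cosimplicial complex $n\mapsto(C^{n,c}_*,D_\partial)$ whose codegeneracies insert $1$. The homotopy equivalence in that theorem is given by formulas in the cofaces and codegeneracies. It therefore preserves $p$, commutes with $D_\partial$ and extends to the product.

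\subsection{The convolution algebra}

Give $A_h^v$ the total degree $v-h$. It is known that this turns $dA_\infty$-algebras into filtered $A_\infty$-algebras; see~\cite[Theorem 4.56]{CELW18} and~\cite[Corollary 5.21]{MM21}. The translation is a change of signs $g\mapsto\hat g$. It is written out in the Appendix, where the two lemmas of this subsection are checked.

\begin{lem}\label{lem:total}
The formula $m_j=\sum_i\hat m_{ij}$ identifies $dA_\infty$-structures on a bigraded module with those $A_\infty$-structures on its total module which have a strict unit in bidegree $(0,0)$ and do not raise the horizontal degree.
\end{lem}

Let $X$ be the $A_\infty$-algebra given by $(A,m)$ and let $Y$ be the dga given by $(A,\partial+\mu)$. We keep the letters $\partial$ and $\mu$ for the operations of $Y$. Let $BX=\bigoplus_{n\ge1}(sX)^{\otimes n}$ be the bar construction, with deconcatenation $\Delta$ and differential $b$. Then $\Hom(BX,Y)$ is a non-unital dga, with
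\[
g*g'=\mu(g\otimes g')\Delta,\qquad \delta g=\partial\circ g-(-1)^{|g|}g\circ b .
\]
The \emph{curvature} of an element $\tau$ of degree $1$ is $R(\tau)=\delta\tau+\tau*\tau$. We call $\tau$ a \emph{twisting cochain} if $R(\tau)=0$. (The term has a different meaning in~\cite{RW11}.) For every $\tau$, the Leibniz rule and $\delta^2=0$ give the \emph{Bianchi identity}
\begin{equation}\label{eq:bianchi}
\delta R(\tau)+\tau*R(\tau)-R(\tau)*\tau=0 .
\end{equation}

Give a word in $BX$ the sum of the bidegrees of its letters. A map has \emph{weight} $w$ if it lowers the vertical degree by $w$, so $m_{ij}$ has weight $i+j-2$. Thus $b=b_0+b'$, where $b_0$ is the bar differential of $Y$ and has weight $0$, while $b'$ is made from the $m_{ij}$ with $i+j\ge3$ and has positive weights.

Let $\cC\subset\Hom(BX,Y)$ be the sub-dga of maps with weights $\ge0$, and let $\cC_+\subset\cC$ be the sub-dga of those which do not raise the horizontal degree. An element $g\in C^{n,-w}_p$ with $n\geq1$ gives a map $\tilde g=\hat g\circ(s^{-1})^{\otimes n}$ of weight $w$ and degree $n+p-w$. This map kills words of horizontal degree less than $p$. Hence, in a fixed degree, only finitely many weights contribute on any one word, and $\cC$ and $\cC_+$ are the products of their weight components.

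The identity of $Y$ gives the element $\iota\colon sa\mapsto a$ of $\cC_+$, which is zero on longer words. It has degree $1$ and weight $0$, and $R(\iota)=\iota\circ b'$. Define a weight-preserving operator on $\cC$ by
\[
Dg=\partial\circ g-(-1)^{|g|}g\circ b_0+\iota*g-(-1)^{|g|}g*\iota .
\]

\begin{lem}\label{lem:dictionary}
\begin{enumerate}
\item A family $f_{ij}$ satisfies~\eqref{eq:morphism} if and only if $\sum\tilde f_{ij}$ is a twisting cochain.
\item Up to signs, $D$ is the Hochschild differential. For $w\ge1$, the weight $w$ part of $H^2(\cC_+,D)$ is $\hh_+^{w+2,-w}(A,A)$, and that of $H^2(\cC,D)$ is $\hh_{\mathbb Z}^{w+2,-w}(A,A)$. Both can be computed with normalized cochains.
\end{enumerate}
\end{lem}

\section{Uniqueness of derived $A_\infty$-structures}\label{sec:unique}

\begin{lem}\label{lem:solve}
Let $\mathcal E$ be $\cC_+$ or $\cC$, and suppose that $H^2(\mathcal E,D)$ is zero in every positive weight. Then $\mathcal E$ contains a twisting cochain $\iota+\sigma$ with $\sigma$ normalized and of positive weights.
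\end{lem}

\begin{proof}
Let $\tau=\iota+\sigma\in\mathcal E$, where $\sigma$ is normalized, of degree $1$ and of positive weights. Then
\[
R(\tau)=\tau\circ b'+D\sigma+\sigma*\sigma
\]
is normalized. For the last two terms this is clear. For the first, $b'$ sends a word containing $1$ to a sum of words of length at least two which still contain $1$, and $\tau$ kills these.

Suppose that $R(\tau)$ has weights $\ge w$ for some $w\geq1$, as is the case for $\tau=\iota$ and $w=1$. Let $R_w$ be its component of weight $w$. The weight $w$ part of the Bianchi identity~\eqref{eq:bianchi} reads $DR_w=0$. So $R_w=Dg_w$ for some normalized $g_w\in\mathcal E$ of degree $1$ and weight $w$. Modulo weights greater than $w$,
\[
R(\tau-g_w)=R(\tau)-(\delta g_w+\tau*g_w+g_w*\tau)+g_w*g_w\equiv R_w-Dg_w=0 .
\]
We may therefore repeat the step with $\tau-g_w$ and $w+1$. Each weight is changed only once, so $\iota-\sum_{w\ge1}g_w$ is an element of $\mathcal E$, and its curvature vanishes in every weight.
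\end{proof}

\begin{theorem}[Roitzheim--Whitehouse]\label{th:main}
Let $A$ be a bidga over a commutative ring, with product $\mu$, horizontal differential $\partial$ and zero vertical differential. Suppose that
\[
\hh_+^{r,2-r}(A,A)=0\qquad\text{for }r\ge3 .
\]
Then every $dA_\infty$-structure $m$ on $A$ with $m_{01}=0$, $m_{11}=\partial$ and $m_{02}=\mu$ is $E_2$-equivalent to the trivial one, by a morphism $f$ with $f_{01}=\id$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dictionary}(2) we can apply Lemma~\ref{lem:solve} to $\cC_+$. Write the resulting twisting cochain as $\sum\tilde f_{ij}$. All its components have $i\ge0$, we have $f_{01}=\id$, and the other $f_{ij}$ are normalized. By Lemma~\ref{lem:dictionary}(1), $f$ is a morphism $(A,m)\to(A,\partial+\mu)$. It is an $E_2$-equivalence because $f_{01}=\id$.
\end{proof}

\section{Cochains which raise the horizontal degree}\label{sec:negative}

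If $\hh_{\mathbb Z}^{r,2-r}(A,A)$ vanishes for $r\ge3$, then Lemma~\ref{lem:solve} still gives a twisting cochain. However, it may have components $f_{ij}$ with $i<0$, which a morphism is not allowed to have. This cannot always be avoided.

\begin{ex}
Let $k$ be a field. Let $H$ have basis $1,x,y$ in vertical degrees $0,1,2$, with all products of $x$ and $y$ zero. Put $A=\Lambda(\xi)\otimes H$, where $\xi\in A_1^0$ and $\partial\xi=1$. Multiplication by $\xi$ contracts each complex $(C^{n,c}_*,D_\partial)$, so $\hh_{\mathbb Z}^{*,*}(A,A)=0$.

Set $m_{03}(x,x,x)=y$, let $m_{03}$ vanish on all other triples of basis elements of $H$, and extend it $\Lambda(\xi)$-linearly. Then $\partial+\mu+m_{03}$ is a $dA_\infty$-structure. There is no morphism from it to the trivial structure with $f_{01}=\id$. Indeed, $f_{02}(x,x)$ would lie in $kx$, so equation~\eqref{eq:morphism} with $u=0$, evaluated on $x\otimes x\otimes x$, would give $y=0$.
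\end{ex}

We obtain a zig-zag instead. The point is that a component $f_{ij}$ always has $i+j\ge1$, so it can be absorbed into a bar construction whose length is counted as horizontal degree.

\begin{ppp}\label{prop:zigzag}
Suppose that $\cC$ contains a twisting cochain $\tau=\iota+\sigma$ with $\sigma$ of positive weights. Then there are strict $E_2$-equivalences
\[
(A,m)\longleftarrow P\longrightarrow(A,\partial+\mu).
\]
\end{ppp}

\begin{proof}
\emph{The bimodule.} Let $T=k\oplus BX$, and let $N=X\otimes T\otimes Y$ be the two-sided bar construction, with $X$ acting on $Y$ through $\tau$. Explicitly, the differential on $sN=BX\otimes Y$ is
\[
d=b\otimes\id+\id\otimes\partial+(\id\otimes\mu)(\id\otimes\tau\otimes\id)(\Delta\otimes\id).
\]
The dga $Y$ acts on the right by multiplication. The left action of $X$ is
\begin{multline*}
m_{r+1}(a_1,\dots,a_r,\,x_0[x_1|\dots|x_n]y)\\
=\sum_{l=0}^n\pm\, m_{r+l+1}(a_1,\dots,a_r,x_0,\dots,x_l)[x_{l+1}|\dots|x_n]y
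\end{multline*}
for $r\geq1$, with the signs coming from $b$. These operations make $N$ a strictly unital $A_\infty$-bimodule. Indeed, they are $Y$-linear, and together they form the differential of the twisted tensor product $(T\otimes sX\otimes T)\otimes_\tau Y$. This squares to zero because $b^2=0$ and $R(\tau)=0$.

Give $x_0[x_1|\dots|x_n]y$ the \emph{level} $n+h$, where $h$ is the sum of the horizontal degrees of all its entries. Write $N_\ell$ for the part of level $\ell$. Acting by elements of $X$ or $Y$ raises the level by at most the sum of their horizontal degrees. The level equals the vertical degree minus the total degree, so the weight $w$ part $d_w$ of $d$ lowers it by $w+1$.

The complex $(N,d_0)$ is the ordinary two-sided bar complex of the dga $Y$. Multiplication $(N,d_0)\to(A,\partial)$ is a homotopy equivalence, by the usual homotopy which inserts $1$ on the left. Hence its two sections
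\begin{equation}\label{eq:sections}
a\longmapsto a[\,]1,\qquad a\longmapsto1[\,]a
\end{equation}
are quasi-isomorphisms.

\smallskip
\emph{The algebra.} Let $P=X\oplus Y\oplus s^{-1}N$ be the upper triangular matrix $A_\infty$-algebra, that is, the square-zero extension of $X\times Y$ by $s^{-1}N$. The element $e=s^{-1}(1[\,]1)$ is a cycle of degree $1$. All operations of arity at least $3$ vanish when one input is $e$, because $X$ is strictly unital and $Y$ acts strictly.

Insert $e$ in the $A_\infty$-relations of $P$ and sum over its positions. The result says that the graded commutator with $e$ is a derivation of every operation. This commutator has square zero and kills the unit $(1,1,0)$. Add it to the differential of $P$. Then $P$ is still a strictly unital $A_\infty$-algebra, and the projections to $X$ and $Y$ are strict.

Write $P=\bigoplus_{i\ge-1}K_i$, where $K_i=A_i\oplus A_i\oplus s^{-1}N_{i+1}$ and $A_{-1}=0$. No operation raises the index $i$. The differential lowers it by at least one, and the part which lowers it by exactly one makes $K$ a chain complex. The kernel of either projection $K\to(A,\partial)$ is a shifted cone of one of the maps~\eqref{eq:sections}, up to sign. So both projections are quasi-isomorphisms. In particular $H_{-1}(K)=0$, so $K_0\to K_{-1}$ is onto.

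\smallskip
\emph{The bigrading.} Give $K_i$ the horizontal degree $\max(i,0)$, keeping total degrees unchanged. No operation raises this degree, so $P$ is a $dA_\infty$-algebra by Lemma~\ref{lem:total}. Up to sign, its vertical differential is the surjection $K_0\to K_{-1}$ and is zero elsewhere. Its vertical homology is therefore the complex
\[
\cdots\longrightarrow K_2\longrightarrow K_1\longrightarrow\ker(K_0\to K_{-1}),
\]
which has the same homology as $K$. Thus both projections are $E_2$-equivalences.
\end{proof}

\begin{theorem}\label{th:all}
Let $A$ be as in Theorem~\ref{th:main}, but suppose instead that
\[
\hh_{\mathbb Z}^{r,2-r}(A,A)=0\qquad\text{for }r\ge3 .
\]
Then every $dA_\infty$-structure $m$ on $A$ with $m_{01}=0$, $m_{11}=\partial$ and $m_{02}=\mu$ is $E_2$-equivalent to the trivial one.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:solve} to $\cC$, and then Proposition~\ref{prop:zigzag}.
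\end{proof}

\begin{rrr}
If $A$ is degreewise projective, then so is $P$. If only modules without $2$-torsion are admitted, as in~\cite{RW11}, replace $N$ by its quotient by the $2$-power torsion. All the maps used in the proof pass to this quotient.
\end{rrr}

\appendix

\section{Signs in the totalization}

For $g\in C^{n,c}_p$ put $\|g\|=n+c+p-1$. On arguments $a_\alpha\in A_{h_\alpha}^{v_\alpha}$ define $\hat g=(-1)^\theta g$, where
\[
\theta=\sum_{\alpha<\beta}h_\alpha v_\beta+p\sum_\alpha v_\alpha+p(n-1)+\frac{p(p-1)}2 .
\]
Maps with a hat or a tilde obey the Koszul rule for the total degree. For $g'\in C^{n',c'}_{p'}$ we have
\begin{equation}\label{eq:hat}
\hat g(\id^{\otimes r}\otimes\hat g'\otimes\id^{\otimes t})
=(-1)^{p\|g'\|+p'(n-1)}\,\big(g(\id^{\otimes r}\otimes g'\otimes\id^{\otimes t})\big)^{\wedge}.
\end{equation}
To see this, let $(h_L,v_L)$ be the sum of the bidegrees of the first $r$ arguments, and let $v_R$ be the sum of the vertical degrees of the last $t$. Modulo $2$, the two Koszul rules differ by $c'h_L+p'v_L$. The four terms of $\theta$ contribute, in order,
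\[
c'h_L+p'v_R,\qquad pc'+p'(v_L+v_R),\qquad p(n'-1)+p'(n-1),\qquad pp'.
\]
These five quantities add up to the exponent in~\eqref{eq:hat}.

\begin{proof}[Proof of Lemma~\ref{lem:total}]
For $g=m_{ij}$ and $g'=m_{pq}$, the sign in~\eqref{eq:hat} is $(-1)^{u+pj}$, where $u=i+p$. So the equations~\eqref{eq:structure} are the homogeneous components of the $A_\infty$-relations $\sum(-1)^{rq+t}m_j(\id^{\otimes r}\otimes m_q\otimes\id^{\otimes t})=0$. The unit conditions correspond, since $\theta=0$ for $m_{02}$ when one argument is $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dictionary}]
The coderivation $b$ has components $b_{pq}=-s\,\hat m_{pq}(s^{-1})^{\otimes q}$. Moving the desuspensions to the right and using~\eqref{eq:hat} gives
\begin{align*}
\tilde g\circ(\id^{\otimes r}\otimes b_{p'q}\otimes\id^{\otimes t})
&=-(-1)^{rq+t+p+p'+p'n}\,\big(g(\id^{\otimes r}\otimes m_{p'q}\otimes\id^{\otimes t})\big)^{\sim},\\
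\hat\partial\circ\tilde g&=(-1)^{\|g\|}\,(\partial g)^{\sim},\\
\tilde g*\tilde g'&=(-1)^{nc'+p(\|g'\|+1)}\,\big(\mu(g\otimes g')\big)^{\sim}.
\end{align*}
Since $\|f_{ij}\|=0$, the components of $R(\sum\tilde f_{ij})$ correspond to the right side of~\eqref{eq:morphism} minus its left side. This proves (1).

The same formulas give $D\tilde g=(D_\mu g)^\sim+(-1)^{\|g\|}(D_\partial g)^\sim$. Hence the map
\[
g\longmapsto(-1)^{p(n+c-1)+p(p-1)/2}\,\tilde g
\]
carries $D_\partial+(-1)^pD_\mu$ to $D$. Cochains with $c=-w$ and $n+p=w+t$ are sent to weight $w$ and degree $t$. For $w\ge1$ and $t\geq0$ there are no such cochains of arity $0$, since $A$ vanishes in negative horizontal degrees. Together with the normalization theorem recalled in Section~\ref{sec:HH}, this proves (2).
\end{proof}

\end{document}
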